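# Exact weak-coupling exponents of disordered quantum magnets coupled to a dissipative bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random transverse Ising model with a bath of oscillators attached to every spin, in any dimension $d$ and for weak exchange $J_0$. Matching upper and lower bounds are proved directly from the Hamiltonian. Let $\alpha<1$ be the dissipation strength, with $1/\alpha$ not an integer, and put $n=\lceil1/\alpha\rceil$ and $x=n(1-\alpha)$. For an Ohmic bath the susceptibility passes on cooling through the laws $T^{-\alpha}$, $J_0^{n-2}T^{-(n-1)\alpha}$ and $J_0^x/T$, which fixes the crossover temperature to Curie behavior. The same exponent $x$ governs the ground state magnetization, the final divergence of the susceptibility in the chain, and the ordering temperature for $d\ge2$. For a super-Ohmic bath of exponent $s$ there is a paramagnetic phase. As $s\to1$ its boundary vanishes as $(s-1)^{d/x}$, and not exponentially as was proposed earlier.

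## 1. Introduction

Quenched disorder is perfectly correlated in imaginary time, and therefore affects quantum phase transitions more strongly than thermal ones. In random transverse Ising systems it produces an infinite randomness fixed point (IRFP). Around the transition, rare strongly coupled regions tunnel slowly and make the susceptibility diverge with a continuously varying exponent. This is Griffiths-McCoy behavior [1, 2].

A dissipative bath changes the dynamics of these regions. A cluster of $k$ spins, each coupled with strength $\alpha$ to an Ohmic bath, acts as a spin-boson system of strength $k\alpha$ and is expected to stop tunneling when $k\alpha>1$ [3, 4]. Such frozen clusters smear the transition [5].

Schehr and Rieger [6, 7] treated the problem with a numerical strong disorder renormalization group (SDRG). For an Ohmic bath they found a crossover of the susceptibility from Griffiths-McCoy to Curie behavior at a temperature $T^*$, which they determined numerically. For a super-Ohmic chain they found the IRFP of the undamped system and proposed the phase boundary
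$$J_{0c}=h_0\,e^{-\alpha/(s-1)}.\tag{1}$$

Hoyos and Vojta [8, 9] then solved a variant of the SDRG for the chain analytically. They estimated the magnetization in the tail of the smeared transition for $\alpha\ll1$. They also predicted $\chi\sim T^{-1-1/z}$ at the lowest temperatures, with an exponent that is a free parameter of their fixed point. Monte Carlo simulations support the smearing [10]. The SDRG rests on approximate decimation rules. The rigorous results known to us concern a single spin-boson system [11, 12] or the magnet without a bath [13, 14].

In this paper we work with the full Hamiltonian and determine exactly, in the limit of weak exchange:

a) the exponents of the Ohmic susceptibility, of the Curie constant and of $T^*$, in every dimension, including an intermediate regime with exponent $(n-1)\alpha$;

b) the exponents of the magnetization, of $1/z$ in the chain and of the ordering temperature for $d\ge2$;

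c) the exponent of the super-Ohmic phase boundary as $s\to1$, which shows that (1) fails at any fixed cutoff.

The model is that of [7]. On $\mathbb Z^d$ the Hamiltonian is
$$H=-\sum_{\langle i,j\rangle}J_{ij}\sigma^z_i\sigma^z_j-\sum_ih_i\sigma^x_i+\sum_{i,\nu}\Big(C_\nu\hat x_{\nu,i}\sigma^z_i+\tfrac12\hat p_{\nu,i}^2+\tfrac12\omega_\nu^2\hat x_{\nu,i}^2\Big).\tag{2}$$
The bonds and fields are independent and uniform on $[0,J_0]$ and $[0,h_0]$. The spectral function is
$$\frac\pi2\sum_\nu\frac{C_\nu^2}{\omega_\nu}\delta(\omega-\omega_\nu)=\frac\pi2\,\alpha\,\Omega^{1-s}\omega^s\,\theta(\Omega-\omega),\qquad s\ge1.\tag{3}$$
We set $\Omega=1$, keep $h_0$ fixed, and write $\varepsilon=J_0$, $\beta=1/T$ and $\kappa=1/(s-1)$. Unless stated otherwise, $0<\alpha<1$ and $1/\alpha$ is not an integer. We define
$$n=\lceil1/\alpha\rceil,\qquad x=n(1-\alpha).\tag{4}$$

Let $\chi_{ij}=\int_0^\beta\langle\sigma_i^z(t)\sigma_j^z(0)\rangle\,dt$ in infinite volume with free boundary conditions. We study $\chi_{\rm loc}=[\chi_{00}]_{\rm av}$ and $\chi=\sum_j[\chi_{0j}]_{\rm av}$. The magnetization $m$ is the limit of $[\langle\sigma^z_0\rangle]_{\rm av}$ in a longitudinal field $b$, as first $T\to0$ and then $b\to0^+$. Our bounds hold for upper and lower limits alike.

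We write $f\lesssim f'$ if, for every $\gamma>0$, $f\le\varepsilon^{-\gamma}f'$ once $\varepsilon$ is small enough. We write $f\approx f'$ if this holds in both directions.

## 2. Renormalization in space and imaginary time.

In all derivations we first fix a large exponent $A$, then a small exponent $\delta$, then $\gamma\ll\delta$, and finally take $\varepsilon$ small. Constants $c,C$ do not depend on $\varepsilon$, $T$ or the disorder. A constant that multiplies $\gamma$ in an exponent does not depend on $\gamma$. Spatial distances are taken in the maximum norm.

### 2.1. Cluster representation.

Integrating out the oscillators gives an Ising ferromagnet on $\mathbb Z^d\times[0,\beta)$. Two spins on the same time line interact through the periodized form of $K(t)/2$, where
$$K(t)=\alpha\int_0^1\omega^se^{-\omega|t|}\,d\omega\le\frac{\alpha}{t^2}.\tag{5}$$
The kernel decreases with $s$, and $t^2K(t)\to\alpha$ for $s=1$. We also need
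$$W(\tau)=\int_0^\infty\min(t,\tau)K(t)\,dt=\alpha\int_0^1\omega^{s-2}(1-e^{-\omega\tau})\,d\omega.\tag{6}$$
For $s=1$, $W(\tau)=\alpha\ln(1+\tau)+O(1)$. For $s>1$, $W(\infty)=\alpha\kappa$.

The Fortuin-Kasteleyn representation [11, 14] uses three Poisson processes:

- *cuts*, of intensity $h_i$, which interrupt line $i$;
- *bridges*, of intensity $2J_{ij}$, which join neighboring lines at equal times;
- *arcs*, of intensity $K(t-t')$, which join two times on one line.

Each configuration receives the extra weight $2^{\text{number of clusters}}$. Spin correlations are then connection probabilities. A field $b$ attaches the lines to a ghost site with intensity $2b$.

We use the following standard facts [14, 15]. They hold for discrete time and pass to the continuum limit.

(i) Connectivity increases with $J_{ij}$ and $K$, and decreases with $h_i$. Given everything outside a region, the configuration inside dominates the free measure of that region.

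(ii) The measure dominates the product of the free measures of any disjoint regions with, elsewhere, independent cuts and bridges of intensities $2h_i$ and $J_{ij}$.

(iii) The measure is dominated by independent percolation, in which the weight 2 is omitted. A cluster of that model is in turn dominated by the projection of a cluster on $\mathbb Z^d\times\mathbb R$, by the covering argument of [16]. In independent percolation the Harris and van den Berg-Kesten (BK) inequalities hold.

### 2.2. When the bonds dominate.

We first derive lower bounds on the lifetime of a cluster. Let $B$ be a straight segment of $k\le n$ sites. A time interval $I$ is *$\theta$-good* if the configuration inside $B\times I$ has a cluster that covers at least a fraction $\theta$ of each of the $k$ lines. We always have $\theta>3/4$, so this *large cluster* is unique. Let $p_B(\ell,\theta)$ be the probability, in the free measure, that an interval of length $\ell$ is bad.

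If two good blocks of length $\ell$ overlap by at least $\ell/2$, their large clusters intersect. Covering a longer interval by such blocks gives
$$p_B(\ell',2\theta-1)\le2(\ell'/\ell)\,p_B(\ell,\theta),\qquad\ell'\ge\ell.\tag{7}$$

#### 2.2.1. Merging in time.

The arcs improve on (7). Let $N$ be a large integer, assume $K(t)\ge\alpha'/t^2$ for $\ell\le t\le N\ell$, and write $p=p_B(\ell,\theta)$. Then
$$p_B\Big(N\ell,\ \theta-\frac2{\ln^2N}\Big)\le C(\ln N)^CN^{1-k\alpha'\theta^2}\,p+2N^2p^2.\tag{8}$$
We follow the argument by which Duminil-Copin, Garban and Tassion [17] reproved a theorem of Imbrie and Newman [18]. We adapt it to $k$ lines and use it also when $k\alpha<1$.

Cover $[0,N\ell]$ by $2N-1$ blocks that overlap by half. By (i), the probability of finding two non-overlapping bad blocks is at most $2N^2p^2$. If there is no bad block, the interval is good. In the remaining case all bad blocks lie in one interval $[l\ell,(l+2)\ell]$. On its left and right the large clusters merge into connected sets $\mathcal C^-$ and $\mathcal C^+$.

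Put $N'=N/\ln^2N$. If one side is shorter than $N'\ell$, the other side alone makes the interval good. Otherwise a single arc between $\mathcal C^-$ and $\mathcal C^+$ makes it good. The total intensity of these arcs is
$$\lambda_0\ge k\alpha'\theta^2\sum_{1\le v,v'\le N'}(v+v'+2)^{-2}\ge k\alpha'\theta^2\ln N'-C.$$
Condition on everything except these arcs. They can change the number of clusters by at most one, so they are all absent with probability at most $2e^{-\lambda_0}$. Summing over the position of the first bad block gives (8).

Now let $s=1$, $N=\lceil\varepsilon^{-\gamma}\rceil$ and $\alpha'=\alpha-\gamma$. The assumption on $K$ holds for $\ell$ above a constant $t_0$. A bounded number of steps reaches any time up to $\varepsilon^{-A}$ and lowers $\theta$ by only $o(1)$. We omit $\theta$ from the notation when $\theta=1-o(1)$.

As long as $p\le N^{-3}$, each step multiplies $p$ by at most $N^{1-k\alpha+C\gamma}$. We use (7) for a last incomplete step. For $k\alpha<1$ this gives
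$$p_B(\ell')\le\varepsilon^{-C\gamma}(\ell'/\ell)^{1-k\alpha}p_B(\ell),\qquad t_0\le\ell\le\ell'\le\varepsilon^{-A},\tag{9}$$
provided the right side is at most $N^{-3}$. For a single line $p_i(\ell,1)\le2h_i\ell$. Starting (9) at $t_0$ therefore gives $p_i(\ell)\le\varepsilon^{-C\gamma}h_i\ell^{1-\alpha}$.

#### 2.2.2. Merging in space.

Suppose that the bonds of $B$ are at least $\varepsilon/2$, and that $h_i\le y_i\varepsilon^{1-\alpha}$ with $\varepsilon^A\le y_i\le\varepsilon^\delta$. At the scale $\ell=\varepsilon^{-1-\gamma}$ each line has $p_i(\ell)\le\varepsilon^{-C\gamma}y_i$. Cover $[0,N\ell]$ by blocks as before, now on each line separately, and exclude three events.

- Every line has a bad block. This has probability at most $\prod_i2Np_i$.
- Some line has $N_1$ non-overlapping bad blocks. This has probability at most $\sum_i(2Np_i)^{N_1}$, which is below $\prod_iy_i$ for a large constant $N_1$.
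- A block is good on two neighboring lines, but no bridge joins the two large clusters. This has probability at most $2kNe^{-\varepsilon\ell/4}$.

Outside these events one line has a cluster that runs through all the blocks. The large clusters of the other lines are attached to it at all but boundedly many positions. Hence
$$p_B(N\varepsilon^{-1-\gamma})\le\varepsilon^{-C\gamma}\prod_iy_i.\tag{10}$$
Combining (9) and (10), we obtain $p_B(\ell,15/16)\le1/2$ for $1\le\ell\le\varepsilon^{-A}$ in either of the cases
$$k=1,\quad h_i\ell^{1-\alpha}\le\varepsilon^\delta;\qquad\text{or}\qquad k<n,\quad\ell\ge\varepsilon^{-1/\alpha},\quad(\varepsilon\ell)^{1-k\alpha}\prod_iy_i\le\varepsilon^\delta.\tag{11}$$

We call $B$ *frozen* if $k=n$, its bonds are at least $\varepsilon/2$, and its fields are at most $\varepsilon^{1-\alpha+\delta}$. This has probability $\rho=c\,\varepsilon^{x+n\delta}$.

For a frozen segment $n\alpha'\theta^2>1$, and we iterate (8) indefinitely from (10), with ratios $N_j=2^jN$. The total loss in $\theta$ is $O(1/\ln N)$. Step $j$ multiplies $p$ by at most $N_j^{-c}$, so the condition $p\le N_j^{-3}$ propagates. Between two scales (7) costs a factor $2N_j$, which at worst replaces the bound $p$ by $2p^{2/3}$. Therefore
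$$p_B(\ell,15/16)\le\tfrac12(\varepsilon^2\ell)^{-c}\qquad\text{for all }\ell\ge\varepsilon^{-2}.\tag{12}$$

Finally, let two frozen segments be $15/16$-good on the same interval of length $\ell$, and let $\pi$ be a lattice path between them. In at least $\ell/8-1$ unit intervals in the first half of that interval, the large clusters cover $2/3$ of both end lines of $\pi$. In such a unit interval the two clusters are *linked* if the inner lines of $\pi$ have no cut and each bond of $\pi$ carries a suitably placed bridge. In the comparison measure (ii) this happens independently in each unit interval, with probability at least
$$q=\prod_{e\in\pi}cJ_e.\tag{13}$$

### 2.3. When the fields dominate.

We now derive upper bounds, using independent percolation on infinite time lines. Let $G_\Lambda(i,j;t)$ be the probability that $(i,0)$ and $(j,t)$ are connected within $\Lambda\times\mathbb R$, and put
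$$g(\Lambda)=\sum_{i,j\in\Lambda}\int G_\Lambda\,dt,\qquad\mu_M(\Lambda)=\sum_{i,j\in\Lambda}\int\min(|t|,M)\,G_\Lambda\,dt.\tag{14}$$

#### 2.3.1. Inserting a set of spins.

We need a finite size criterion of Simon-Lieb type [19]. Let $D\subset\Lambda$ and $\Lambda'=\Lambda\setminus D$, and set
$$u_M=|D|(1+W(M))+\varepsilon^2\mu_M(\Lambda'),\qquad\Gamma=|D|^2(1+\varepsilon g(\Lambda'))^2.$$
Let $1\le r\le L/2$. A path is *confined* if its points on the lines of $D$ all have $|t|\le L$. Suppose that, for every $i\in D$, a confined path joins $(i,0)$ to $D\times\{|t|\ge r\}$ with probability at most $\eta$, and that
$$u_{2L}\,(\eta+r/L)\le c_0.\tag{15}$$
Then, for every $M\le\infty$,
$$g(\Lambda)\le g(\Lambda')+C\Gamma L,\qquad\mu_M(\Lambda)\le C\Gamma L^2\big(u_M+\mu_M(\Lambda')\big).\tag{16}$$
Here $c_0$ and $C$ depend only on $d$.

To see this, regard a path as moving on the lines of $D$ with jumps. A jump is an arc on one of these lines, or an excursion through $\Lambda'$ that begins and ends with a bridge. The total intensity of jumps of duration $t$ is at most
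$$U(t)=|D|K(t)+(4d\varepsilon)^2\sum_{i,j}G_{\Lambda'}(i,j;t),$$
and $\int\min(|t|,M)\,U\,dt\le Cu_M$.

Split a self-avoiding path whenever it arrives on $D$ at a time distance at least $L$ from the previous splitting point. The pieces are disjoint. By the BK inequality, the connectivity between lines of $D$ is at most $\sum_{l\ge0}E^{*l}*G^L$. Here $G^L$ is the connectivity by confined paths. The kernel $E$ is the expected measure of the points reached when a confined path leaves the slab, along a line or by a jump.

We separate the jumps that start at $|t|\ge r$ from the others. By (15), the mass of $E$ is at most
$$2|D|\eta+(\eta+4r/L)\int\min(|t|,2L)\,U\,dt\le\tfrac12.$$
The integral of $\min(|t|,M)$ against $E$ is at most $L/2+2L\int\min(|t|,M)\,U\,dt\le CLu_M$. The kernel $G^L$ has range $L$ and mass at most $2|D|L$. Since $\min(|t|,M)$ is subadditive, the series has mass at most $4|D|L$ and moment at most $C|D|L^2u_M$.

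A general path either avoids $D$, or has in addition at most an initial and a final part in $\Lambda'$, each attached by a bridge. This gives (16).

#### 2.3.2. Islands.

To verify (15) we use isolated time intervals, an idea of Aizenman and Newman [20]. Let $s=1$, $|D|=k<n$ and $w\ge1$. An *island* is a set $\bigcup_{i\in D}\{i\}\times[t_i^-,t_i^+]$ with three properties:

- the points $t_i^-<0<t_i^+$ are cuts of line $i$;
- the $t_i^-$ lie in one window of length $w$, and so do the $t_i^+$;
- no arc has exactly one end in the set.

Define
$$y_i=\min(1,h_iw^{1-\alpha}),\qquad\xi_D=w\Big(\prod_{i\in D}y_i\Big)^{-1/(1-k\alpha)}.\tag{17}$$
For $w=1/J$ this is the tunneling time that the decimation rules of [7, 8] assign to the cluster. We show that
$$\Pr(\text{no island inside }[-r,r])\le C(\xi_D/r)^c.\tag{18}$$

By thinning the cuts we may assume $h_i=y_iw^{\alpha-1}$. Take $r=Nw$, and divide each of $[-2r,-r]$ and $[r,2r]$ into $N$ windows. Let $\mathcal N$ count the islands with ends in these windows.

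Let $\mathcal F(I)$ be the set of arcs with exactly one end in $I$. For an interval it has intensity $2W(|I|)$. Thus one line and one pair of windows contribute to the mean of $\mathcal N$ a factor comparable to $(h_iwr^{-\alpha})^2=(y_iN^{-\alpha})^2$.

For two intervals $I=[t^-,t^+]$ and $I'=[t'^-,t'^+]$ we have $\mathcal F(I)\triangle\mathcal F(I')=\mathcal F(I\triangle I')$. The intensity of $\mathcal F(I)\cup\mathcal F(I')$ is therefore
$$W(|I|)+W(|I'|)+W(|t^--t'^-|)+W(|t^+-t'^+|)+O(1),$$
and both intervals are isolated with probability at most
$$Cr^{-2\alpha}(1+|t^--t'^-|)^{-\alpha}(1+|t^+-t'^+|)^{-\alpha}.\tag{19}$$

Now integrate (19) over the windows and divide by the squared first moment. At each end, line $i$ gives a factor at most $C(N/l)^\alpha$ if the two windows are $l\ge1$ apart. If the windows coincide, the factor is at most $CN^\alpha/y_i$, which includes the term with a shared cut. Since $k\alpha<1$,
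$$\frac{\mathbb E\,\mathcal N^2}{(\mathbb E\,\mathcal N)^2}\le C\Big(\frac1N\sum_{l=1}^N(N/l)^{k\alpha}+\frac{N^{k\alpha-1}}{\prod_iy_i}\Big)^2\le C\qquad\text{for }r\ge\xi_D.$$
So at each scale $r\ge\xi_D$ there is an island with probability at least some $c_1>0$.

Next we explore outwards from $r_0=\xi_D$. At stage $j$, reveal the cuts in $[-r_j,r_j]$ and all arcs with an end there. Let $r$ be the smallest multiple of $w$ such that $[-r,r]$ contains this interval and these arcs. Look for an island at scale $r$, and put $r_{j+1}=2r$.

The revealed arcs cannot leave such an island. Each attempt therefore succeeds with conditional probability at least $c_1$. By (5), $r_{j+1}/r_j$ exceeds $v$ with conditional probability at most $C/v$, so that $\mathbb E(r_j/r_0)^{1/2}\le C^j$. The left side of (18) is thus at most $(1-c_1)^j+C^j(\xi_D/r)^{1/2}$. Taking $j$ to be a small multiple of $\ln(r/\xi_D)$ proves (18).

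#### 2.3.3. Regular boxes.

Consider first a single spin with $h_i\ge\varepsilon^n$. Take $w=1$, so that (17) becomes $\xi_i=\max(1,h_i^{-1/(1-\alpha)})$. Choose $r=\varepsilon^{-\gamma}\xi_i$ and $L=\varepsilon^{-2\gamma}\xi_i$. Then $\eta\le C\varepsilon^{c\gamma}$ and $u_{2L}\le C\ln(1/\varepsilon)$, so (15) holds. It follows that
$$g(\{i\})\lesssim\xi_i,\qquad\mu_M(\{i\})\lesssim\xi_i^2\,(1+W(M)).\tag{20}$$

From now on $w=\varepsilon^{-1+\delta}$. A site is *slow* if $h_i\le w^{\alpha-1}$ and *fast* otherwise. A box $Q$ of fixed radius $R$ is *regular* if it has fewer than $n$ slow sites and all its fields are at least $\varepsilon^n$. A box is irregular with probability at most $C\varepsilon^{x(1-\delta)}$.

Let $D$ be the set of slow sites of a regular box, and let $Q'=Q\setminus D$. Split a path in $Q'$ at its bridges. Paths from a given site with $l$ bridges have total weight at most $\bar g\,(4d\varepsilon\bar g)^l$, where $\bar g=\max_{i\in Q'}g(\{i\})\lesssim w$. Their moment is at most $(l+1)(4d\varepsilon\bar g)^l\max_{i\in Q'}\mu_M(\{i\})$. Since $4d\varepsilon\bar g\le\varepsilon^{\delta/2}$,
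$$g(Q')\lesssim\max_{i\in Q'}\xi_i\le w,\qquad\mu_M(Q')\lesssim w^2(1+W(M)).$$

We now insert $D$, with $r=\varepsilon^{-\gamma}\xi_D$ and $L=\varepsilon^{-2\gamma}\xi_D$. Note that $w\le\xi_D\le\varepsilon^{-A_1}$, where $A_1$ depends only on $\alpha$. Select an island inside $[-r,r]$ using only the cuts and arcs on $D$. The bridges and the configuration on $Q'$ are independent of this choice.

A confined path can reach a point of $D\times\mathbb R$ outside the island in only two ways:

- through a bridge within $D$ in one of the two windows, of which the mean number is at most $C\varepsilon w$;
- through an excursion in $Q'$, of which the mean number is at most $C\varepsilon^2\big(\mu_{2L}(Q')+w\,g(Q')\big)\lesssim\varepsilon^{2\delta}$.

Hence $\eta\le C\varepsilon^{c\gamma}+C\varepsilon^\delta$, while $u_{2L}\le C\ln(1/\varepsilon)$. Condition (15) holds again, and
$$g(Q)\lesssim\xi_D\quad\text{if }D\neq\emptyset,\qquad g(Q)\lesssim\max_i\xi_i\quad\text{if }D=\emptyset.\tag{21}$$

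Finally, define the *leak* $\Phi(Q)=4d\varepsilon\sum_{j\in\partial Q}\int G_Q(0,j;t)\,dt$, where $0$ is the center of $Q$. It bounds the mean number of bridges by which the cluster of $(0,0)$ leaves $Q$. A regular box contains a shell of at least $R/n-1$ layers of fast sites. Split a path into a crossing of this shell and the parts before and after it. This gives
$$\Phi(Q)\le\varepsilon^{-2A_1-2+\delta(R/n-2)/2}\le\varepsilon^P,\tag{22}$$
where $P$ can be made as large as we wish by the choice of $R$.

## 3. Ohmic dissipation.

### 3.1. Susceptibility at finite temperatures.

For $s=1$ we prove that, uniformly in $0<T\le1$,
$$\boxed{\ \chi_{\rm loc}(T)\approx T^{-\alpha}+J_0^{\,n-2}\,T^{-(n-1)\alpha}+\frac{J_0^{\,x}}{T}\ }\tag{23}$$
and that $\chi(T)$ obeys the same formula for $J_0^A\le T\le1$, with any fixed $A$.

The three terms come from single spins, from the largest clusters that still tunnel, and from frozen clusters. For $\alpha>1/2$ the first two coincide. For $\alpha<1/2$ the second takes over at $T\approx J_0^{1/\alpha}$. Curie behavior sets in at
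$$T^*\approx J_0^{\,1+(1-\alpha)/(1-(n-1)\alpha)}.\tag{24}$$
For example, at $\alpha=0.4$ the susceptibility follows $T^{-0.4}$ down to $J_0^{2.5}$, then $J_0T^{-0.8}$ down to $T^*\approx J_0^4$, and then $J_0^{1.8}/T$. At weak coupling the temperature exponents are thus multiples of $\alpha$ until the Curie law takes over.

#### 3.1.1. Lower bound.

The quantity $T\chi_{00}$ is the probability that two uniformly chosen times on line $0$ are connected. It is at least $\frac12(15/16)^2$ whenever $0$ belongs to a segment with $p_B(\beta,15/16)\le1/2$.

The first case of (11) has probability at least $c\,\varepsilon^\delta T^{1-\alpha}$. This gives the first term of (23).

The second term matters only for $\beta\ge\varepsilon^{-1/\alpha}$. In the second case of (11), take $k=n-1$, $y_1=\varepsilon^\delta(\varepsilon\beta)^{k\alpha-1}$ and all other $y_i=\varepsilon^\delta$. This has probability $c\,\varepsilon^{k-1+k\delta}T^{1-k\alpha}$.

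These two bounds hold for $\beta\le\varepsilon^{-A}$, which suffices when $A$ exceeds the exponent in (24). The third term matters only for $\beta\ge\varepsilon^{-2}$, where (12) gives $T\chi_{\rm loc}\ge c\rho$. As $\delta$ is arbitrary and $\chi\ge\chi_{\rm loc}$, the lower bounds follow.

#### 3.1.2. Upper bound.

If the box $Q$ around the origin is regular, (iii) gives
$$T\chi_{00}\le\min\big(1,Tg(Q)\big)+\Phi(Q).$$
For a given set $D$ of $k\ge1$ slow sites we use
$$\min(1,T\xi_D)\le(T\xi_D)^{1-k\alpha}=w^{1-k}\,T^{1-k\alpha}\prod_{i\in D}h_i^{-1}.$$
For empty $D$ we use $\min(1,T\xi_i)\le T^{1-\alpha}\max(1,h_i^{-1})$. The average of $1/h_i$ over $h_i\ge\varepsilon^n$ is only logarithmic in $\varepsilon$. We sum over the boundedly many sets $D$, add the irregular boxes and take $P\ge n$. This yields
$$T\chi_{\rm loc}\lesssim\sum_{k=1}^{n-1}\varepsilon^{(k-1)(1-\delta)}\,T^{1-k\alpha}+\varepsilon^{x(1-\delta)}.$$
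The sum is geometric, so its two end terms dominate. This proves (23).

For $\chi$ we must also control distant sites. If a line is connected to some set, then either it has no cut, or the point just after one of its cuts is connected to that set. Iterating (22) with the BK inequality therefore gives
$$\Pr\big(\text{a given line is connected to distance }r\text{ through centers of regular boxes}\big)\le(1+h_0\beta)\,\varepsilon^{P\lfloor r/(R+1)\rfloor}.\tag{25}$$

Let $\beta\le\varepsilon^{-A}$ and $P\ge A+n$. Call a site open if its box is irregular, or if its line is connected to the outside of its box. Open sites have probability at most $C\varepsilon^{x(1-\delta)}$ and a dependence of finite range. A connection from $0$ to $j$ requires a self-avoiding path of at least $|j|-R$ open sites. For large $|j|$ this has probability at most $\varepsilon^{c|j|}$.

The sites beyond a large constant distance thus contribute at most $\varepsilon^n$ to $T\chi$. For the remaining sites, positivity of the matrix $\chi_{ij}$ gives $\chi_{0j}\le(\chi_{00}+\chi_{jj})/2$. This proves the upper bound for $\chi$.

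When $1/\alpha$ is an integer, (23) still holds for $T\ge J_0^A$. Indeed, the susceptibilities increase with $\alpha$, and in this range the exponent of the right side of (23) has the same limit from both sides.

### 3.2. Ground state magnetization.

In a regular box $\langle\sigma_0^z\rangle\le\Phi(Q)+2b\,g(Q)$ at every temperature. Hence $m\le C\varepsilon^{x(1-\delta)}$.

Conversely, $\langle\sigma^z_0\rangle$ is at least the zero-field mean of $\tanh(b|\mathcal C|)$, where $|\mathcal C|$ is the total length of the cluster of $(0,0)$. By (12) this gives $m\ge c\rho$. Therefore
$$m\approx J_0^{\,x}.\tag{26}$$

By monotonicity $m>0$ for all $J_0>0$ and all $\alpha>0$. The Ohmic model thus has no paramagnetic ground state in any dimension. For the present distributions the estimate of [8] reads $m\sim J_0^{(1-\alpha)/\alpha}$, which agrees with (26) to leading order at small $\alpha$.

### 3.3. One dimensional system.

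For the uniform susceptibility, the Curie law ends when the frozen segments become correlated. In the chain we prove
$$\liminf_{T\to0}\frac{\ln(T\chi)}{\ln(1/T)}\approx\limsup_{T\to0}\frac{\ln(T\chi)}{\ln(1/T)}\approx J_0^{\,x}.\tag{27}$$
This confirms the divergence faster than $1/T$ predicted in [8], and determines its exponent as $1/z\approx J_0^x$.

For the lower bound, divide the chain into cells of $n$ sites. They are frozen independently with probability $\rho$. The numbers $q$ in (13) for successive gaps between frozen cells are independent and identically distributed. Let $\lambda$ be a small multiple of $\rho/\ln(1/\varepsilon)$, so that $\varphi=[(cJ)^{-\lambda}]_{\rm av}$ satisfies $\varphi^n\le1+\rho/2$. Summing over the number of cells in a gap gives
$$[q^{-\lambda}]_{\rm av}\le\rho\,\varphi\sum_{l\ge0}(\varphi^n-\rho)^l\le3.\tag{28}$$

Suppose that the cell of the origin is frozen, and consider the first $\beta^{\lambda/4}$ frozen cells starting from it. As $\beta\to\infty$, with probability tending to one they are all good on $[0,\beta]$ by (12), all their gaps have $q\ge\beta^{-1/2}$ by (28), and all successive large clusters are linked. Thus $T\chi\ge c\rho\,\beta^{\lambda/4}$.

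For the upper bound, take a stretch of $C\ln\beta$ sites. Regularity is an increasing property of the fields. By the Harris inequality, all sites of the stretch are centers of regular boxes with probability at least $\beta^{-C\varepsilon^{x(1-\delta)}}$. By (25), such a stretch is crossed with probability at most $1/2$. Stretches more than $2R+1$ sites apart are independent, and a cluster cannot pass an uncrossed stretch. Hence $T\chi\le C\beta^{C\varepsilon^{x(1-\delta)}}\ln\beta$, which completes (27).

### 3.4. Two and more dimensions.

For $d\ge2$ the frozen segments order at a positive temperature, by the mechanism described in [5]. We prove
$$\ln(1/T_c)\approx J_0^{-x/d}.\tag{29}$$
More precisely, for every $\gamma>0$ and small $J_0$, there is a spontaneous magnetization if $\ln\beta\ge J_0^{-x/d-\gamma}$, and none if $\ln\beta\le J_0^{-x/d+\gamma}$.

Divide the lattice into cubes of side $R'=\varepsilon^{-(x+(n+1)\delta)/d}$. With probability tending to one as $\varepsilon\to0$, a cube contains a frozen segment and all bonds that touch the cube exceed $\varepsilon^{n+2}$. Choose one segment in each such cube. For neighboring cubes, (13) gives $q\ge e^{-CR'\ln(1/\varepsilon)}$.

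On a time interval of length $\ell=\exp(R'\ln^2\varepsilon)$, two neighboring segments are therefore good and linked with probability tending to one. In the comparison measure (ii) these events have a dependence of finite range on the lattice of cubes, so they percolate [21]. The system is thus ordered for every $\beta\ge\ell$.

Conversely, take cubes of side $R''=\varepsilon^{-(1-2\delta)x/d}$, and let $\ln\beta\le R''$. Call a cube open if an irregular box is centered within distance $R''$ of it, or if the cube is connected to that distance. By (25) this has probability at most $C\varepsilon^{\delta x}+C(R'')^d\beta\,\varepsilon^{cR''}$, which tends to zero. The open cubes do not percolate, and there is no spontaneous magnetization.

## 4. Super-Ohmic dissipation.

For $s>1$ let $J_{0c}(s)=\sup\{J_0:m=0\}$. We prove that, at fixed $\alpha$, $h_0$ and $\Omega$ and in every dimension,
$$\boxed{\ J_{0c}(s)=(s-1)^{d/x+o(1)}\qquad\text{as }s\to1^+.\ }\tag{30}$$
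Since $K$ decreases with $s$, this also shows that $J_{0c}(s)>0$ for every $s>1$.

Appendix A proves that $m=0$ when $\kappa=\varepsilon^{-(1-3\delta)x/d}$. By monotonicity, it remains to show that $m>0$ when $\kappa\ge\varepsilon^{-(x+(n+2)\delta)/d}$.

For $1<s\le2$ we have $K(t)=\alpha t^{-1-s}\int_0^tv^se^{-v}dv$. Hence $K(t)\ge(\alpha-\gamma)/t^2$ for $t_0\le t\le e^{c_2\kappa}$, where $t_0$ and $c_2$ depend only on $\alpha$ and $\gamma$. The derivation of (12) is therefore valid for $\varepsilon^{-2}\le\ell\le e^{c_2\kappa}$. For $d\ge2$ this range contains the time $\ell$ used in section 3.4, and that argument gives $m>0$.

In the chain the cluster must also extend in time. Take $\ell=e^{c_2\kappa}$, and cover the time axis of each frozen cell by blocks of length $\ell$ that overlap by half. The blocks form the sites of a square lattice. Vertically adjacent good blocks are connected. Horizontally adjacent good blocks are linked independently, with probability at least the number $q_i$ of their gap.

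Given all blocks except its two vertical neighbors, a block is bad with probability at most $p=e^{-c\kappa}$. By the theorem of Liggett, Schonmann and Stacey [21], the good blocks then dominate independent site percolation with defect probability $Cp^{1/3}$.

Represent each defect as the simultaneous failure of four independent half-edges. Keep an edge if both its halves work and, for a horizontal edge, the link is present. We obtain independent bond percolation. Its vertical edges are closed with probability $p'\le Cp^{1/12}$, and its horizontal edges are open with probability at least $q_i/2$.

By Appendix B, this model percolates if $\ln(1/p')>[\ln(4/q)]_{\rm av}$. The left side is at least $c\kappa$. By (28) and Jensen's inequality, the right side is at most $C\varepsilon^{-x-n\delta}\ln(1/\varepsilon)$. So $m>0$, which completes the proof of (30).

Equation (30) is incompatible with (1) near $s=1$. The phase diagram of [7] is drawn for $\alpha=1/2$, where $1/\alpha$ is an integer. Approaching this value from both sides gives, for the chain and every $\gamma>0$,
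$$(s-1)^{1+\gamma}\le J_{0c}\le(s-1)^{2/3-\gamma}\qquad\text{as }s\to1^+.$$
So (1) fails there too.

The discrepancy has a simple interpretation. Equation (1) reduces every field by the full factor $e^{-\alpha/(s-1)}$. In [7] this factor is derived for fields far below the cutoff, and it requires $(h/\Omega)^{s-1}\ll1$. At fixed cutoff that condition is lost as $s\to1$. Only the frozen segments then acquire a tunneling time of order $e^{c/(s-1)}$. They order when $1/(s-1)$ exceeds their spacing $J_0^{-x/d}$.

## 5. Conclusion

We have determined the weak-coupling exponents of the dissipative random transverse Ising model without assuming any decimation rule. For an Ohmic bath the susceptibility is given by (23), and the crossover to Curie behavior by (24). The density $J_0^x$ of frozen clusters controls the magnetization (26) and the behavior at the lowest temperatures, (27) and (29). For a super-Ohmic bath the same density gives the power law (30) for the phase boundary.

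The results are asymptotic in $J_0$, and determine exponents but not amplitudes. They do not cover the pseudo-critical region studied in [6, 7], the specific heat, or the universality class of the super-Ohmic transition. When $1/\alpha$ is an integer, clusters of $1/\alpha$ spins are marginal. Monotonicity then only places the exponent that replaces $x$ in (26), (27), (29) and (30) between $1/\alpha-1$ and $1/\alpha-\alpha$.

## Appendix A. The paramagnetic phase for super-Ohmic dissipation

Let $\kappa=\varepsilon^{-(1-3\delta)x/d}$. We use a multiscale analysis of the kind developed for the undamped magnet in [13]. Give each path of duration $t$ the submultiplicative weight $1+|t|$. Put $Z=g+\mu_\infty$, and let $\Phi^*$ be the leak computed with this weight. A box is *$X$-regular* if $Z\le X$ and $\Phi^*\le1/X$.

The kernel is smaller than the Ohmic one, so every verification of (15) in section 2.3.3 remains valid. We may now take $M=\infty$ in (16) and (20), at the cost of a factor $C\kappa$. Hence a regular box has $Z\le X_0=\varepsilon^{-A_0}$, for a large $A_0$ that does not depend on $R$. The shell argument behind (22) then gives $\Phi^*\le1/X_0$ for large $R$.

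Define
$$R_0=R,\qquad R_{j+1}=\lceil\kappa^{1+\delta}\rceil R_j^{d+2},\qquad\ln X_{j+1}=\kappa R_j^d\ln^2R_{j+1}.$$
For small $\varepsilon$ we have $\kappa\le R_{j+1}\le X_j$ and $\ln X_j\le CR_j\ln R_{j+1}$. All constants below are independent of $j$. We abbreviate $X=X_j$ and $P_0=2d(d+3)$.

Let $\Lambda$ be a box of radius $R_{j+1}$, and let $N$ be a constant. Suppose that:

- among the boxes of radius $R_j$ centered in $\Lambda$, no $N+1$ disjoint ones fail to be $X$-regular;
- all fields in $\Lambda$ exceed $R_{j+1}^{-P_0-d-1}$.

We show that $\Lambda$ is then $X_{j+1}$-regular.

**Paths that avoid the defects.** Let $D$ be the set of centers of the failing boxes. It is covered by $N$ boxes of radius $2R_j$. Split a path in $\Lambda'=\Lambda\setminus D$ whenever it leaves the box of radius $R_j$ around the previous splitting point. By the BK inequality, the paths from a given site that travel a distance at least $l(R_j+1)$ have total weight at most
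$$2X^{1-l}.\tag{A.1}$$
In particular, $Z(\Lambda')$ and $u_\infty$ are at most $X^{d+2}$.

**Blocking the defects in time.** Let $D^+$ consist of the sites of $\Lambda$ within distance $(2d+6)(R_j+1)+1$ of $D$. Then $|D^+|\le CR_j^d$. A unit time window is *closed* if every line of $D^+$ has a cut in it, has no bridge in it, and has no arc whose span meets it.

A path from $D$ to $D$ can pass a closed window only by an excursion through $\Lambda'$ that starts on one side of the window, leaves $D^+$, and ends on the other side. We call such an excursion a *bypass*. By (A.1), a given window has a bypass with probability at most $C|D|X^{-2d-5}\le CX^{-d-5}$.

Put $\eta_0=X^{-d-3}$ and $r'=(C|D^+|\kappa/\eta_0)^\kappa$. The arcs on $D^+$ that are longer than $r'$ and whose span meets a given window have total intensity at most $C|D^+|\kappa\,(r')^{-1/\kappa}\le\eta_0$. Call a window *nearly closed* if it is closed once these long arcs are ignored. The probability $p$ of this event satisfies
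$$\ln(1/p)\le C|D^+|(\kappa+\ln R_{j+1}).$$

Examine $N_2=\lceil p^{-1}\ln(1/\eta_0)\rceil$ windows at positive times, spaced by $r'+2$. They are nearly closed independently. Each of the following three failures has probability at most $\eta_0$.

- None of the windows is nearly closed.
- The first nearly closed window is met by the span of a long arc.
- Some nearly closed window has a bypass. Being nearly closed is a decreasing event and having a bypass is an increasing one, so the Harris inequality bounds this probability by $CN_2\,p\,X^{-d-5}$.

The same holds at negative times. Thus (15) is satisfied with $\eta=6\eta_0$, $r=(N_2+1)(r'+2)$ and $L=r/\eta_0$. Since $\ln L\le C\kappa R_j^d\ln R_{j+1}$, (16) gives $Z(\Lambda)\le X_{j+1}$.

**The leak.** The box $\Lambda$ contains a shell of width $cR_{j+1}$ that avoids $D$. By (A.1),
$$\Phi^*(\Lambda)\le CX_{j+1}^2\,X^{1-cR_{j+1}/R_j}\le1/X_{j+1},$$
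because $R_{j+1}/R_j\ge\kappa^{1+\delta}R_j^{d+1}\gg\ln X_{j+1}$. So $\Lambda$ is $X_{j+1}$-regular.

**Probabilities.** Let $f_j$ be the probability that a box of radius $R_j$ is not $X_j$-regular. Disjoint boxes are independent, so
$$f_{j+1}\le\big(CR_{j+1}^d\,f_j\big)^{N+1}+CR_{j+1}^{-P_0-1}.$$
Our choice of $\kappa$ gives
$$R_1^d\,f_0\le C\kappa^{d(1+\delta)}\varepsilon^{x(1-\delta)}\le C\varepsilon^{\delta x}.$$
For $j\ge1$ we have $R_{j+1}\le R_j^{d+3}$, so $f_j\le R_j^{-P_0}$ implies $R_{j+1}^df_j\le R_{j+1}^{-d}$. With $N$ large, depending only on $d$ and $\delta$, induction gives $f_j\le R_j^{-P_0}$ for all $j\ge1$.

At every temperature $[\langle\sigma_0^z\rangle]_{\rm av}\le f_j+X_j^{-1}+2bX_j$. Letting $b\to0$ and then $j\to\infty$ gives $m=0$.

## Appendix B. Percolation with layered disorder

Consider independent bond percolation on the columns $i=1,2,\dots$ of the square lattice. Vertical edges are closed with probability $p'$. The edges between columns $i$ and $i+1$ are open with probability $q_i/2$, where the $q_i$ are independent and identically distributed. We show that the model percolates if $\ln(1/p')>[\ln(4/q)]_{\rm av}$. This follows from the known boundary magnetization of the McCoy-Wu model [22], of which we recall a short derivation.

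Take the Ising model on $N$ columns with the last column rigid, and with couplings given by $e^{-2K_v}=p'$ and $1-e^{-2K_i}=q_i/2$. Then $\tau_i=\tanh K_i\ge q_i/4$. The transfer matrix is $V_1^{1/2}V_2V_1^{1/2}$, where
$$V_1=\exp\Big(K^*\sum_{i<N}\sigma_i^x\Big),\qquad V_2=\exp\Big(\sum_{i<N}K_i\sigma_i^z\sigma_{i+1}^z\Big),\qquad\tanh K^*=p'.$$

Put $a_i=\sigma_1^x\cdots\sigma_{i-1}^x\sigma_i^z$ and $c_i=a_i\sigma_i^x$. Conjugation by $V_1$ takes $a_i+p'c_i$ to $a_i-p'c_i$. Conjugation by $V_2$ takes $a_{i+1}-\tau_ic_i$ to $a_{i+1}+\tau_ic_i$. Define $\psi_1=1$ and $\psi_{i+1}=\psi_i\,p'/\tau_i$. Then $\sum_{i\le N}\psi_ia_i+p'\sum_{i<N}\psi_ic_i$ commutes with $V_2V_1$. Conjugating by $V_1^{1/2}$ shows that
$$\Psi=\sum_{i<N}\frac{\psi_i\,a_i}{\cosh K^*}+\psi_Na_N$$
commutes with the transfer matrix.

The leading eigenspace is spanned by the Perron vectors $|\pm\rangle$ of the sectors $\sigma_N^z=\pm1$. In this basis $a_1=\sigma_1^z$ has diagonal elements $\pm m_1$ and no off-diagonal ones. The $a_i$ anticommute and square to one. The expectation of $\Psi a_1+a_1\Psi$ in $|+\rangle$ therefore gives $m_1\langle+|\Psi|+\rangle=1/\cosh K^*$, and so
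$$m_1\ge\frac1{\cosh K^*}\Big(\sum_i\psi_i^2\Big)^{-1/2}.$$

Under our condition the sum converges almost surely, by the law of large numbers. Independent percolation dominates the Fortuin-Kasteleyn measure of this Ising model. A site of the first column is thus connected to column $N$ with a probability that stays bounded away from zero as $N\to\infty$.

## References

[1] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[2] F. Iglói and C. Monthus, Phys. Rep. **412**, 277 (2005).

[3] A. J. Leggett et al., Rev. Mod. Phys. **59**, 1 (1987).

[4] A. H. Castro Neto and B. A. Jones, Phys. Rev. B **62**, 14975 (2000); A. J. Millis, D. K. Morr and J. Schmalian, Phys. Rev. Lett. **87**, 167202 (2001).

[5] T. Vojta, Phys. Rev. Lett. **90**, 107202 (2003); J. Phys. A **39**, R143 (2006).

[6] G. Schehr and H. Rieger, Phys. Rev. Lett. **96**, 227201 (2006).

[7] G. Schehr and H. Rieger, J. Stat. Mech. (2008) P04012, arXiv:0711.2905.

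[8] J. A. Hoyos and T. Vojta, Phys. Rev. Lett. **100**, 240601 (2008).

[9] J. A. Hoyos and T. Vojta, Phys. Rev. B **85**, 174403 (2012).

[10] M. Al-Ali and T. Vojta, arXiv:1307.7166.

[11] H. Spohn, Commun. Math. Phys. **123**, 277 (1989).

[12] V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, arXiv:2501.19362.

[13] M. Campanino, A. Klein and J. F. Perez, Commun. Math. Phys. **135**, 499 (1991); A. Klein, Ann. Probab. **22**, 1227 (1994).

[14] M. Aizenman, A. Klein and C. M. Newman, in *Phase Transitions: Mathematics, Physics, Biology*, ed. R. Kotecký (World Scientific, 1993); G. Grimmett, arXiv:0705.0506.

[15] G. Grimmett, *Percolation* (Springer, 1999); *The Random-Cluster Model* (Springer, 2006).

[16] I. Benjamini and O. Schramm, Electron. Commun. Probab. **1**, 71 (1996).

[17] H. Duminil-Copin, C. Garban and V. Tassion, arXiv:2011.04642.

[18] J. Z. Imbrie and C. M. Newman, Commun. Math. Phys. **118**, 303 (1988).

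[19] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, ibid. **77**, 127 (1980).

[20] M. Aizenman and C. M. Newman, Commun. Math. Phys. **107**, 611 (1986).

[21] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[22] B. M. McCoy and T. T. Wu, Phys. Rev. **176**, 631 (1968); B. M. McCoy, Phys. Rev. **188**, 1014 (1969); I. Peschel, Phys. Rev. B **30**, 6783 (1984).
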